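\documentclass[11pt,a4paper]{article}
\usepackage[top=2cm,left=2.3cm,right=2.3cm,bottom=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Rad}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem*{standing}{Standing Assumption}
\numberwithin{equation}{section}

\title{On representable boundaries for Brownian motion --\\ A short proof of the duality criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a standard Brownian motion and a continuous curve $b$ with $b(0)>0$. The method of images gives the law of the first passage time over $b$ up to time $t_0$ once a positive measure $\mu$ solves
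\[
\int_{(0,\infty)}\exp\left(-\frac{\theta^2}{2t}+\frac{\theta b(t)}{t}\right)\mu(d\theta)=1,\qquad t\in(0,t_0].
\]
Christensen, Hallmann and Klein attached two dual pairs of linear programs to this equation and proved that it is solvable if the values of the two pairs coincide. We give a short proof of their theorem: one application of the Hahn--Banach theorem produces $\mu$, and Fortet's equation shows that it is a solution. The proof needs neither concavity nor analyticity of $b$, nor the convergence hypothesis of the original. We also recover strong duality for both pairs and their second criterion for solvability.
\end{abstract}

\begin{center}\footnotesize
\begin{tabular}{l@{ : }p{9.5cm}}
{\itshape 2020 MSC} & 60J65, 60G40, 90C05.\\
{\itshape Keywords} & inverse method of images, first passage time, strong duality, Hahn--Banach theorem, Fortet's equation.
\end{tabular}
\end{center}

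\section{Introduction}

The law of the time $\tau$ at which a standard Brownian motion first reaches a curve $b$ is rarely known explicitly. The \emph{method of images} supplies a large class of exceptions. Put
\[
r_\theta(t,x)=\exp\left(-\frac{\theta^2}{2t}+\frac{\theta x}{t}\right).
\]
If a positive measure $\mu$ satisfies $\int r_\theta(t,b(t))\,\mu(d\theta)=1$ for all $t\in(0,t_0]$, then for these $t$
\[
\P(\tau\le t)=1-\Phi\left(\frac{b(t)}{\sqrt t}\right)+\int\Phi\left(\frac{b(t)-\theta}{\sqrt t}\right)\mu(d\theta),
\]
where $\Phi$ is the standard normal distribution function, see \cite[Chapter I]{LER86}. The \emph{inverse} method starts from $b$ and asks whether such a $\mu$ exists, in which case $b$ is called representable.

Christensen, Hallmann and Klein \cite{CHK24} relax the equation for $\mu$ to an inequality in either direction. This leads to two linear programs with values $d_1$ and $p_2$, whose duals have values $p_1$ and $d_2$. Their main criterion \cite[Theorem 4.3]{CHK24} says that $b$ is representable if $d_1=p_2$ or $p_1=d_2$. It is proved under two assumptions:
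\begin{enumerate}[(A)]
\item $b$ is analytic and concave, with $b(0)>0$ and finite slope at $0$.
\item The optimisers of the dual programs truncated to $[\eps,t_0]$ lose no mass in the vague limit along a sequence $\eps_n\downarrow0$.
\end{enumerate}
Most of the work goes into strong duality for the two pairs. The time interval is truncated, optimisers are found by compactness, the duality gap is closed by means of a Lagrange function and the Fenchel--Moreau theorem, and the truncation is then removed using (B).

All these steps can be avoided. The contributions of this note are the following.
\begin{itemize}
\item We prove the criterion, together with its converse, for every continuous $b$ with $b(0)>0$ that has a left derivative at $t_0$, and without (B) (Theorem \ref{thm:main}). Only the first duality is needed. It follows in a few lines from the Hahn--Banach theorem, applied in a weighted space of functions of $\theta$. The lack of compactness of $(0,t_0]$ then plays no role.
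\item The same lemma gives the second duality. With it we obtain the other criterion of \cite[Theorem 4.8]{CHK24}, again without concavity and without (B) (Theorem \ref{thm:second}).
\end{itemize}

\subsection{Structure of the paper}

Section \ref{sec:images} fixes the setting and records the estimates on the kernel. Section \ref{sec:lp} treats the linear programs, and Section \ref{sec:rep} contains the two criteria. The complete proof of the main criterion consists of Lemmas \ref{lem:kernel}, \ref{lem:HB} and \ref{lem:fortet}, Proposition \ref{prop:first} and the lines following Theorem \ref{thm:main}. Besides basic integration theory it uses the theorems of Hahn--Banach and Riesz, the strong Markov property, and the fact that Wiener measure charges every non-empty open set of paths. No result of \cite{CHK24} is used.

\subsection{Literature on the inverse method of images}

The existence question appears in \cite{LER86} and \cite{KAH08}, and numerical schemes for $\mu$ were proposed in \cite{LRD02,ZIP13}. The only earlier proof of the criterion that we know is that of \cite{CHK24} and the underlying thesis \cite{HAL23}, which adapt the treatment of American options in \cite{CKL22}. From \cite{CHK24} we take the four programs, the idea of testing against the last passage measure $\bar\lambda$, and the deduction of Theorem \ref{thm:second} from complementary slackness.

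The identity satisfied by $\bar\lambda$ is Fortet's equation \cite{FOR43} in reversed time; see also \cite{PES02}. Kahale \cite{KAH08} already combined this equation with time reversal in the method of images. Duality for programs with a positive kernel is a classical topic of potential theory \cite{FUG65,YAM68}. Obtaining a measure from a sublinear envelope by the Hahn--Banach and Riesz theorems is a standard device, familiar from Edwards' theorem \cite{EDW66}. What we add is a choice of spaces and envelopes for which this device applies directly to the untruncated programs.

\section{Representing measures and the image kernel}\label{sec:images}

\begin{standing}
We fix $t_0\in(0,\infty)$, a continuous function $b\colon[0,t_0]\to\R$ with $b(0)>0$ and a finite left derivative at $t_0$, and a point $x_0<b(t_0)$.
\end{standing}

Every curve satisfying (A) is covered. We write
\[
\Omega=(0,t_0],\qquad \Theta=[2b(0),\infty),\qquad k_t(\theta)=r_\theta\big(t,b(t)\big),\qquad g(\theta)=r_\theta(t_0,x_0).
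\]
Let $\M^+(\Omega)$ be the finite positive Borel measures on $\Omega$, with total mass $\|\cdot\|$, and let $\Rad^+(\Theta)$ be the positive Borel measures on $\Theta$ that are finite on compact sets. For $\mu\in\Rad^+(\Theta)$ and $\lambda\in\M^+(\Omega)$ put
\[
T\mu(t)=\int k_t(\theta)\,\mu(d\theta),\qquad T'\lambda(\theta)=\int k_t(\theta)\,\lambda(dt),\qquad \langle f,\mu\rangle=\int f\,d\mu ,
\]
where the value $+\infty$ is allowed.

\begin{defi}
A positive measure $\mu$ on $(0,\infty)$ \emph{represents} $b$ on $[0,t_0]$ if $\int k_t\,d\mu=1$ for all $t\in\Omega$. If there is such a measure, $b$ is \emph{representable} on $[0,t_0]$.
\end{defi}

A representing measure belongs to $\Rad^+(\Theta)$. Indeed, $k_t(\theta)\to\infty$ as $t\downarrow0$ for $0<\theta<2b(0)$, so Fatou's lemma excludes mass there. Local finiteness holds because $k_{t_0}$ is positive, continuous and integrable.

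\begin{lemma}\label{lem:kernel}\hfill
\begin{enumerate}[(a)]
\item For every $s\in(0,t_0)$ we have $\sup_{t\in(0,s]}k_t(\theta)=o(g(\theta))$ and $g(\theta)=o(k_{t_0}(\theta))$ as $\theta\to\infty$.
\item If $\mu\in\Rad^+(\Theta)$ and $T\mu(t_0)<\infty$, then $T\mu$ is finite and continuous on $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $K=\max b$. For $t\le s$ and $\theta\ge2K$ we have $k_t(\theta)\le\exp(-\theta(\theta-2K)/(2s))$, which is $o(g(\theta))$ because $s<t_0$. Moreover, $g(\theta)/k_{t_0}(\theta)=\exp(-\theta(b(t_0)-x_0)/t_0)\to0$.

(b) For $0<t<t_0$,
\[
\frac{k_t(\theta)}{k_{t_0}(\theta)}=\exp\left(-\frac{t_0-t}{2tt_0}\,\theta\big(\theta-2\beta(t)\big)\right),\qquad \beta(t)=b(t_0)+t_0\,\frac{b(t)-b(t_0)}{t_0-t}.
\]
By the Standing Assumption, $\beta$ is bounded above by some $M$. Hence $\theta(\theta-2\beta(t))\ge-M^2$ and $k_t\le e^{M^2/(2t)}k_{t_0}$. Dominated convergence gives the claim.
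\end{proof}

\section{The linear programs and their duality}\label{sec:lp}

The programs of \cite{CHK24} are
\begin{align}
&\boxed{\text{maximise }\langle g,\mu\rangle\quad\text{over }\mu\in\Rad^+(\Theta)\text{ with }T\mu\le1\text{ on }\Omega,}\tag{$D_1$}\label{D1}\\
&\boxed{\text{minimise }\|\lambda\|\quad\text{over }\lambda\in\M^+(\Omega)\text{ with }T'\lambda\ge g\text{ on }\Theta,}\tag{$P_1$}\label{P1}\\
&\boxed{\text{minimise }\langle g,\mu\rangle\quad\text{over }\mu\in\Rad^+(\Theta)\text{ with }T\mu\ge1\text{ on }\Omega,}\tag{$P_2$}\label{P2}\\
&\boxed{\text{maximise }\|\lambda\|\quad\text{over }\lambda\in\M^+(\Omega)\text{ with }T'\lambda\le g\text{ on }\Theta.}\tag{$D_2$}\label{D2}
\end{align}
Their values are $d_1,p_1,p_2,d_2\in[0,\infty]$. In \cite{CHK24} the measure $\mu$ is taken to be finite, which gives the same values by Lemma \ref{lem:finite}.

If $\mu$ and $\lambda$ are admissible for the first pair, Tonelli's theorem yields
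\begin{equation}\label{eq:weak}
\langle g,\mu\rangle\le\int T'\lambda\,d\mu=\int T\mu\,d\lambda\le\|\lambda\| .
\end{equation}
For the second pair both inequalities are reversed. So we have weak duality, $d_1\le p_1$ and $d_2\le p_2$. For either pair, $\langle g,\mu\rangle=\|\lambda\|$ forces equality throughout, which is complementary slackness:
\begin{equation}\label{eq:slack}
T\mu=1\quad\lambda\text{-a.e.},\qquad T'\lambda=g\quad\mu\text{-a.e.}
\end{equation}

For a continuous $w\colon\Theta\to(0,\infty)$, let $C_w$ be the space of continuous $f\colon\Theta\to\R$ with $f(\theta)/w(\theta)\to0$ as $\theta\to\infty$. A functional is \emph{sublinear} if it is subadditive and positively homogeneous.

\begin{lemma}\label{lem:HB}
Let $S\colon C_w\to\R$ be sublinear with $S(f)\le0$ whenever $f\le0$, and let $f_0\in C_w$. Then there is $\mu\in\Rad^+(\Theta)$ such that
\[
\langle w,\mu\rangle<\infty,\qquad \langle f_0,\mu\rangle=S(f_0),\qquad \langle f,\mu\rangle\le S(f)\quad\text{for all }f\in C_w .
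\]
\end{lemma}

\begin{proof}
The Hahn--Banach theorem gives a linear $L\le S$ on $C_w$ with $L(f_0)=S(f_0)$. If $f\le0$, then $L(f)\le0$. Thus $h\mapsto L(wh)$ is a positive linear functional on $C_0(\Theta)$. By Riesz's theorem it is the integral against a finite positive measure $\nu$. Take $d\mu=w^{-1}d\nu$.
\end{proof}

\subsection{The pair \eqref{D1} and \eqref{P1}}

\begin{propo}\label{prop:first}
We have $d_1=p_1<\infty$, and \eqref{D1} has a maximiser $\mu_1$.
\end{propo}

\begin{proof}
Take $w=k_{t_0}$. By Lemma \ref{lem:kernel}(a), $C_w$ contains $g$ and all $k_t$ with $t<t_0$. For $f\in C_w$ define
\[
S(f)=\inf\big\{\|\lambda\|\colon\lambda\in\M^+(\Omega)\text{ has finite support and }T'\lambda\ge f\big\}.
\]
Multiples of $\delta_{t_0}$ show that $0\le S(f)\le\sup|f/w|<\infty$. Clearly $S$ is sublinear and vanishes on non-positive functions. Let $\mu_1$ be given by Lemma \ref{lem:HB} with $f_0=g$. For $t<t_0$, the choice $\lambda=\delta_t$ gives
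\[
T\mu_1(t)=\langle k_t,\mu_1\rangle\le S(k_t)\le1 .
\]
As $T\mu_1(t_0)=\langle w,\mu_1\rangle<\infty$, Lemma \ref{lem:kernel}(b) extends this bound to $t=t_0$. So $\mu_1$ is admissible, and
\[
d_1\ge\langle g,\mu_1\rangle=S(g)\ge p_1\ge d_1.\qedhere
\]
\end{proof}

\subsection{The pair \eqref{P2} and \eqref{D2}}

The remainder of this section is not needed for the proof of Theorem \ref{thm:main}.

\begin{propo}\label{prop:second}
We have $d_2=p_2$. If this value is finite, then \eqref{P2} has a minimiser $\mu_2$.
\end{propo}

\begin{proof}
By weak duality we may assume $d_2<\infty$. Take $w=g$ and define, for $f\in C_g$,
\[
S(f)=\inf\big\{c\,d_2-\|\lambda\|\colon c>0,\ \lambda\in\M^+(\Omega),\ f+T'\lambda\le cg\big\}.
\]
If $|f|\le\kappa g$ with $\kappa>0$, then $|S(f)|\le\kappa d_2$. The upper bound comes from $(c,\lambda)=(\kappa,0)$. The lower bound holds because $f+T'\lambda\le cg$ makes $\lambda/(c+\kappa)$ admissible for \eqref{D2}. So $S$ is real-valued. Adding and scaling pairs $(c,\lambda)$ shows that it is sublinear. Letting $c\downarrow0$, the choice $\lambda=0$ gives $S(f)\le0$ for $f\le0$, and the choice $\lambda=\delta_t$ gives $S(-k_t)\le-1$ for $t<t_0$. Here $k_t\in C_g$ by Lemma \ref{lem:kernel}(a).

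Let $\mu_2$ be given by Lemma \ref{lem:HB} with $f_0=0$. Then $T\mu_2\ge1$ on $(0,t_0)$. This also holds at $t_0$, either because $T\mu_2(t_0)=\infty$ or by Lemma \ref{lem:kernel}(b). Finally, $\langle f,\mu_2\rangle\le S(f)\le d_2$ for every compactly supported continuous $f$ with $0\le f\le g$. Monotone convergence gives $p_2\le\langle g,\mu_2\rangle\le d_2\le p_2$.
\end{proof}

Under (A) the value is finite: by concavity $k_t(2b(0))\ge k_{t_0}(2b(0))$ on $\Omega$, so a multiple of $\delta_{2b(0)}$ is admissible for \eqref{P2}.

\begin{lemma}\label{lem:finite}
The values $d_1$ and $p_2$ do not change if $\mu$ is required to be finite.
\end{lemma}

\begin{proof}
Let $\mu$ be admissible with $\langle g,\mu\rangle<\infty$, and let $\mu^{(n)}$ be its restriction to $[2b(0),n]$. For \eqref{D1}, each $\mu^{(n)}$ is admissible and $\langle g,\mu^{(n)}\rangle\uparrow\langle g,\mu\rangle$.

For \eqref{P2}, fix $\alpha\in(0,1)$. The continuous functions $T\mu^{(n)}$ increase to $T\mu\ge1$. By compactness, $T\mu^{(n)}>\alpha$ on $[t_0/2,t_0]$ for large $n$. On $(0,t_0/2]$, Lemma \ref{lem:kernel}(a) gives $T\mu^{(n)}\ge1-\int_{(n,\infty)}g\,d\mu>\alpha$ for large $n$. So $\mu^{(n)}/\alpha$ is eventually admissible, with objective at most $\langle g,\mu\rangle/\alpha$. Let $\alpha\uparrow1$.
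\end{proof}

\section{Criteria for representability}\label{sec:rep}

The two pairs are linked by a measure that satisfies both dual constraints with equality.

\begin{lemma}\label{lem:fortet}
There is $\bar\lambda\in\M^+(\Omega)$ with $T'\bar\lambda=g$ on $\Theta$ and $\bar\lambda((u,v))>0$ for all $0<u<v<t_0$.
\end{lemma}

\begin{proof}
Let $\varphi_t$ be the centred normal density with variance $t$, so that $r_\theta(t,x)=\varphi_t(x-\theta)/\varphi_t(x)$. Let $B$ be a Brownian motion started at $x_0$ and put
\[
\sigma=\inf\{s\in[0,t_0]\colon B_s\ge b(t_0-s)\},\qquad\rho(dt)=\P(\sigma<t_0,\ t_0-\sigma\in dt),
\]
with $\inf\emptyset=\infty$. For $0<u<v<t_0$, consider the continuous paths from $x_0$ that stay strictly below $b(t_0-\cdot)$ on $[0,t_0-v]$ and exceed $b(u)$ at time $t_0-u$. They form a non-empty set that is open in the supremum norm, and $t_0-\sigma\in(u,v)$ on this set. Hence $\rho((u,v))>0$.

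If $B_{t_0}>b(0)$, then $\sigma<t_0$ and $B_\sigma=b(t_0-\sigma)$. The strong Markov property at $\sigma$ therefore gives Fortet's equation
\begin{equation}\label{eq:fortet}
\varphi_{t_0}(x_0-\theta)=\int\varphi_t\big(b(t)-\theta\big)\,\rho(dt)
\end{equation}
for almost all $\theta>b(0)$. The function $(t,\theta)\mapsto\varphi_t(b(t)-\theta)$, extended by $0$ at $t=0$, is continuous on $[0,t_0]\times(\R\setminus\{b(0)\})$. So both sides of \eqref{eq:fortet} are continuous in $\theta>b(0)$, and the equation holds for all these $\theta$. For the same reason $\varphi_t(b(t))$ is bounded, so
\[
\bar\lambda(dt)=\frac{\varphi_t(b(t))}{\varphi_{t_0}(x_0)}\,\rho(dt)
\]
is a finite measure with the same null sets as $\rho$. Dividing \eqref{eq:fortet} by $\varphi_{t_0}(x_0)$ gives $g=T'\bar\lambda$.
\end{proof}

By Tonelli's theorem,
\begin{equation}\label{eq:key}
\langle g,\mu\rangle=\int T\mu\,d\bar\lambda\qquad\text{for all }\mu\in\Rad^+(\Theta).
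\end{equation}

\begin{theo}\label{thm:main}
The following are equivalent:
\begin{enumerate}[(i)]
\item $b$ is representable on $[0,t_0]$,
\item $d_1=p_2$,
\item $p_1=d_2$,
\item $p_1=\|\bar\lambda\|$.
\end{enumerate}
In this case every maximiser of \eqref{D1} represents $b$.
\end{theo}

\begin{proof}
The measure $\bar\lambda$ is admissible for \eqref{P1} and \eqref{D2}. With Proposition \ref{prop:first} and weak duality we get
\[
d_1=p_1\le\|\bar\lambda\|\le d_2\le p_2 ,
\]
so (ii) implies (iii), and (iii) implies (iv). Assume (iv) and let $\mu_1$ be a maximiser of \eqref{D1}. By \eqref{eq:key},
\[
\int(1-T\mu_1)\,d\bar\lambda=\|\bar\lambda\|-d_1=0 .
\]
The integrand is non-negative, and it is continuous by Lemma \ref{lem:kernel}(b). Since $\bar\lambda$ charges every open subinterval of $\Omega$, we obtain $T\mu_1=1$ on $\Omega$, which is (i). Finally, a representing measure $\mu$ is admissible for both \eqref{D1} and \eqref{P2}. Thus (i) gives $p_2\le\langle g,\mu\rangle\le d_1$, and (ii) follows.
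\end{proof}

This contains \cite[Theorem 4.3]{CHK24}. Lemma \ref{lem:finite} is not needed for the comparison: restricting to finite measures can only decrease $d_1$ and increase $p_2$, so equality of the restricted values implies (ii).

\begin{remark}
Up to time reversal, $\bar\lambda$ is the law of the last passage time at $b$ of the Brownian bridge from $(0,0)$ to $(t_0,x_0)$, restricted to the event that the bridge meets $b$. This description, which we do not use, is the starting point of \cite[Lemma 4.1]{CHK24}. There the identity $T'\bar\lambda=g$ is derived from linear boundaries lying above the concave curve $b$.
\end{remark}

The second criterion concerns the dual optimisers near $t_0$. The next theorem contains \cite[Theorem 4.8]{CHK24}.

\begin{theo}\label{thm:second}
Suppose that $b$ extends to a real analytic function on $(0,t^*)$ for some $t^*\in(t_0,\infty)$. Let $\mu$ and $\lambda$ satisfy $\int e^{-\theta^2/(2t^*)}\mu(d\theta)<\infty$ and one of the following conditions:
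\begin{enumerate}[(i)]
\item they are optimal for \eqref{D1} and \eqref{P1}, and $\lambda(\{t_0\})=0$;
\item they are optimal for \eqref{P2} and \eqref{D2}, and $\lambda([t_0-\eps,t_0])>0$ for all $\eps\in(0,t_0)$.
\end{enumerate}
Then $\mu$ represents $b$ on $[0,t_0]$.
\end{theo}

\begin{proof}
We first show that $\lambda((s,t_0))>0$ for all $s\in(0,t_0)$, using Lemma \ref{lem:kernel}(a). In case (i), $\lambda$ would otherwise be carried by $(0,s]$. Then $T'\lambda=o(g)$, contradicting $T'\lambda\ge g$. In case (ii), $\lambda(\{t_0\})k_{t_0}\le g=o(k_{t_0})$ gives $\lambda(\{t_0\})=0$, and the claim follows from the hypothesis.

By Proposition \ref{prop:first} or \ref{prop:second}, $\langle g,\mu\rangle=\|\lambda\|$. So \eqref{eq:slack} shows that the set $\{T\mu=1\}$ accumulates at $t_0$.

Each $t\in(0,t^*)$ is the centre of a complex disc on which $b$ is holomorphic, $\operatorname{Re}(1/z)\ge1/t^*+\delta$ and $|b(z)/z|\le C$, for some $\delta,C>0$. On this disc,
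\[
\big|r_\theta\big(z,b(z)\big)\big|\le e^{-\theta^2/(2t^*)}\,e^{C\theta-\delta\theta^2/2}\le e^{C^2/(2\delta)}\,e^{-\theta^2/(2t^*)} .
\]
Hence $t\mapsto\int r_\theta(t,b(t))\,\mu(d\theta)$ is analytic on $(0,t^*)$. By the identity theorem it equals $1$ throughout.
\end{proof}

We close with three remarks on the hypotheses.

\begin{remark}[Assumption (B)]
Assume (A). Let $\lambda_{1,\eps}$ and $\lambda_{2,\eps}$ be optimal for \eqref{P1} and \eqref{D2} among the measures carried by $[\eps,t_0]$. Let $\lambda_1$ and $\lambda_2$ be vague limits of these along sequences $\eps_n\downarrow0$. Assumption (B) asks that $\|\lambda_{i,\eps_n}\|\to\|\lambda_i\|$ for $i=1,2$. We check that $\lambda_1$ and $\lambda_2$ are then optimal, so that Theorem \ref{thm:second} applies to them.

The proof of Proposition \ref{prop:first} shows that finitely supported measures suffice in \eqref{P1}, so $\|\lambda_{1,\eps}\|\to p_1$. By concavity,
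\[
k_t(\theta)\le\exp\left(\theta b'(0)-\frac{\theta(\theta-2b(0))}{2t}\right).
\]
For $\theta>2b(0)$ the function $t\mapsto k_t(\theta)$ thus lies in $C_0(\Omega)$, and $T'\lambda_1(\theta)\ge g(\theta)$ follows. Dominated convergence extends this to $\theta=2b(0)$. Hence $p_1\le\|\lambda_1\|\le\liminf_n\|\lambda_{1,\eps_n}\|=p_1$. So $\lambda_1$ is always optimal, and the first half of (B) is automatic.

Restricting admissible measures to $[\eps,t_0]$ shows that $\|\lambda_{2,\eps}\|\to d_2$. The limit $\lambda_2$ is admissible because $\lambda\mapsto T'\lambda(\theta)$ is vaguely lower semicontinuous. So $\lambda_2$ is optimal exactly when the second half of (B) holds.
\end{remark}

\begin{remark}[Infinite measures]
We state attainment in $\Rad^+(\Theta)$, whereas \cite[Theorems 3.12 and 3.14]{CHK24} state it among finite measures. In our setting the larger class is unavoidable. By \eqref{eq:key}, a representing measure has $\langle g,\mu\rangle=\|\bar\lambda\|$. Varying $x_0$ determines the Laplace transform of $k_{t_0}\,d\mu$, so the representing measure is unique. If $b$ is representable, a finite optimiser $\mu$ of \eqref{D1} or \eqref{P2} has $\int|1-T\mu|\,d\bar\lambda=0$ and is therefore this measure.

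Now let $b$ be defined by $\sum_{n\ge1}e^{-2n(n-b(t))/t}=1$. Then $b\le1$, so the first term tends to $1$ as $t\downarrow0$, which gives $b(0)=1$ and $b'(0)=0$. On $(0,\infty)$ the curve is smooth by the implicit function theorem, and it is concave \cite[Chapter I]{LER86}. It is represented by the infinite measure $\sum_{n\ge1}\delta_{2n}$, so no finite optimiser exists.
\end{remark}

\begin{remark}[The criterion can fail under (A)]
Let $\mu$ represent $b$, and let $b$ be $C^2$ near $t_1\in(0,t_0)$ with $b''(t_1)=0$. Put $c(s)=s\,b(1/s)$, so that $k_{1/s}(\theta)=e^{\theta c(s)-s\theta^2/2}$ and $c''(s)=s^{-3}b''(1/s)$. We may differentiate $\int k_{1/s}\,d\mu=1$ twice under the integral at $s=1/t_1$, because $t_1<t_0$ and $k_{t_0}$ is integrable. This gives
\[
\int\theta^2\Big(c'(1/t_1)-\frac\theta2\Big)^2k_{t_1}(\theta)\,\mu(d\theta)=0 .
\]
So $\mu$ is a point mass and $b$ is affine. Consequently $b(t)=2-(t-1)^4$, which satisfies (A), is not representable on $[0,2]$. For this curve and $t_0=2$, Theorem \ref{thm:main} gives $d_1<p_2$.
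\end{remark}

\small
\begin{thebibliography}{99}

\bibitem{CHK24}
S.~Christensen, O.~Hallmann, and M.~Klein.
\newblock On first passage time problems of Brownian motion -- The inverse method of images revisited.
\newblock arXiv:2404.16615, 2024.

\bibitem{CKL22}
S.~Christensen, J.~Kallsen, and M.~Lenga.
\newblock Are American options European after all?
\newblock {\em Ann. Appl. Probab.}, 32(2):853--892, 2022.

\bibitem{EDW66}
D.~A. Edwards.
\newblock Choquet boundary theory for certain spaces of lower semicontinuous functions.
\newblock In {\em Function Algebras}, pages 300--309. Scott-Foresman, Chicago, 1966.

\bibitem{FOR43}
R.~Fortet.
\newblock Les fonctions al\'eatoires du type de Markoff associ\'ees \`a certaines \'equations lin\'eaires aux d\'eriv\'ees partielles du type parabolique.
\newblock {\em J. Math. Pures Appl.}, 22:177--243, 1943.

\bibitem{FUG65}
B.~Fuglede.
\newblock Le th\'eor\`eme du minimax et la th\'eorie fine du potentiel.
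\newblock {\em Ann. Inst. Fourier}, 15(1):65--87, 1965.

\bibitem{HAL23}
O.~F. Hallmann.
\newblock {\em Contributions to First Passage Time Problems of Brownian Motion}.
\newblock PhD thesis, Kiel University, 2023.

\bibitem{KAH08}
N.~Kahale.
\newblock Analytic crossing probabilities for certain barriers by Brownian motion.
\newblock {\em Ann. Appl. Probab.}, 18(4):1424--1440, 2008.

\bibitem{LER86}
H.~R. Lerche.
\newblock {\em Boundary Crossing of Brownian Motion}, volume~40 of {\em Lecture Notes in Statistics}.
\newblock Springer, Berlin, 1986.

\bibitem{LRD02}
V.~S.~F. Lo, G.~O. Roberts, and H.~E. Daniels.
\newblock Inverse method of images.
\newblock {\em Bernoulli}, 8(1):53--80, 2002.

\bibitem{PES02}
G.~Peskir.
\newblock On integral equations arising in the first-passage problem for Brownian motion.
\newblock {\em J. Integral Equations Appl.}, 14(4):397--423, 2002.

\bibitem{YAM68}
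M.~Yamasaki.
\newblock Duality theorems in mathematical programmings and their applications.
\newblock {\em J. Sci. Hiroshima Univ. Ser. A-I}, 32:331--356, 1968.

\bibitem{ZIP13}
P.~Zipkin.
\newblock Linear programming and the inverse method of images.
\newblock {\em Ann. Oper. Res.}, 208:227--243, 2013.

\end{thebibliography}
\end{document}
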